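\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\rk}{\mathrm{rank}}

\begin{document}

\title{A quantitative Kegel--Wielandt theorem\\ on subnormal subgroups of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a subgroup of a finite group $G$. For a prime $p$, let $d_p$ be the largest $p$-part of $|H:H\cap P|$, where $P$ runs over the Sylow $p$-subgroups of $G$, and put $D=\prod_p d_p$. The Kegel--Wielandt conjecture, proved by Kleidman, says that $H$ is subnormal in $G$ if $D=1$.

We prove that $H$ always contains a subnormal subgroup of $G$ whose index in $H$ is at most $D^{c\log(2+\log D)}$, where $c$ is an absolute constant. Apart from the value of $c$, this is best possible. The bound is polynomial in $D$ if the alternating composition factors of $H$ have bounded degree. We also prove a polynomial bound for $\sigma$-subnormality in $\sigma$-soluble groups, for every partition $\sigma$ of the primes.
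\end{abstract}

\section{Introduction}

We consider only finite groups, and $H$ is always a subgroup of a group $G$. We write $n_\pi$ for the $\pi$-part of an integer $n$. Logarithms are to the base $2$. The letters $c,c',c_1,\ldots$ denote positive absolute constants, not necessarily the same in different statements.

The theory of $PST$-groups, and its extension to $P\sigma T$-groups by Skiba \cite{Sk1,Sk}, starts from two facts. A subgroup which permutes with all Sylow subgroups of $G$ is subnormal in $G$ \cite{Keg}. A subnormal subgroup $H$ meets every Sylow $p$-subgroup of $G$ in a Sylow $p$-subgroup of $H$.

Kegel \cite{Keg} and Wielandt conjectured that the second property characterizes subnormality, and Kleidman \cite{Kl} proved this using the classification of finite simple groups. The same condition for a single prime was studied by Guralnick, Kleidman and Lyons \cite{GKL} and, in terms of orbits of Sylow subgroups, by Bamberg et al.\ \cite{Bam}. In these papers the intersections are assumed to be exactly Sylow subgroups of $H$. Here we drop this assumption and show that the intersections measure how far an arbitrary subgroup is from being subnormal.

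\medskip
{\bf Definition 1.1.} We put
$$d_p(H,G)=\max_{P\in\Syl_p(G)}|H:H\cap P|_p,\qquad D(H,G)=\prod_p d_p(H,G),$$
and call $D(H,G)$ the \emph{Sylow defect} of $H$ in $G$. The \emph{subnormal core} $H_{\sn G}$ is the largest subgroup of $H$ which is subnormal in $G$.

\medskip
{\bf Remark 1.2.} (i) Every Sylow $p$-subgroup of $G$ contains a Sylow $p$-subgroup of $H_{\sn G}$. Hence $D(H,G)$ divides $|H:H_{\sn G}|$.

(ii) Let $G$ be transitive of degree $n$ with point stabilizer $H$, and let $\ell_p$ be the length of a longest orbit of a Sylow $p$-subgroup. Then $d_p(H,G)=\ell_p/n_p$.

\medskip
Let $a(H)$ be the largest $m\ge5$ such that $A_m$ is a composition factor of $H$, and let $a(H)=2$ if there is no such $m$. Put
$$\mu(H,G)=\min\{a(H),\ 2+\log D(H,G)\}.$$
Our main result is the following converse to Remark 1.2(i).

\medskip
{\bf Theorem A.} {\sl There is an absolute constant $c$ such that, for every subgroup $H$ of every finite group $G$,
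$$D\le |H:H_{\sn G}|\le D^{c\log\mu},$$
where $D=D(H,G)$ and $\mu=\mu(H,G)$. If $G$ is soluble, then $|H:H_{\sn G}|\le D^6$.}

\medskip
Kleidman's theorem is the case $D=1$. The factor $\log\mu$ has the right order of growth, as the next example shows.

\medskip
{\bf Example 1.3.} Let $G=A_n$ and $H=A_{n-1}$, where $n\ge6$. By Remark 1.2(ii), $D\le \mathrm{lcm}(1,\ldots,n)\le4^n$. On the other hand, $\log|H:H_{\sn G}|=\log|H|\sim n\log n$.

\medskip
{\bf Corollary 1.4.} {\sl Let $m\ge4$. If $H$ has no composition factor $A_k$ with $k>m$, then $|H:H_{\sn G}|\le D(H,G)^{c\log m}$.}

\medskip
If every $d_p$ is at most $m$, then $D$ divides $\mathrm{lcm}(1,\ldots,m)$. This gives the next corollary, which is also sharp by Example 1.3.

\medskip
{\bf Corollary 1.5.} {\sl Let $m\ge2$. If $|H:H\cap P|_p\le m$ for all $p$ and all $P\in\Syl_p(G)$, then $|H:H_{\sn G}|\le m^{cm}$.}

\medskip
If $K\le H$ permutes with $P\in\Syl_p(G)$, then $K\cap P\in\Syl_p(K)$, so $|H:H\cap P|_p\le|H:K|$. We therefore obtain a quantitative form of Kegel's theorem on $S$-permutable subgroups.

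\medskip
{\bf Corollary 1.6.} {\sl Suppose that, for each prime $p$ dividing $|G|$, every Sylow $p$-subgroup of $G$ permutes with some subgroup of index at most $m_p$ in $H$. Then $|H:H_{\sn G}|\le M^{c\log(2+\log M)}$, where $M=\prod_p m_p$.}

\medskip
A point stabilizer of a primitive group has trivial subnormal core (see Lemma 2.1). So the order of such a group is controlled by the orbit lengths of its Sylow subgroups.

\medskip
{\bf Corollary 1.7.} {\sl If $G$ is primitive of degree $n$ and $D=\frac1n\prod_p\ell_p$, then $nD\le|G|\le nD^{c\log(2+\log D)}$.}

\medskip
The main step towards Theorem A is its almost simple case.

\medskip
{\bf Theorem B.} {\sl Let $T$ be a non-abelian simple group and let $H\le\mathrm{Aut}(T)$ with $T\nleq H$. Put $D=D(H,HT)$ and $\mu=\mu(H,HT)$. Then $|H|\le D^{c\log\mu}$. If $T$ is not alternating, then $|H|\le D^c$.}

\medskip
The proofs depend on the classification, and we do not compute $c$. We use Kleidman's theorem to dispose of finitely many simple groups and to absorb bounded factors. We also use Zenkov's theorem \cite{Zen} on intersections of three Sylow subgroups, which already gives Theorem A for nilpotent $H$. The method of choosing a conjugate at random and estimating fixed point ratios is due to Liebeck and Shalev \cite{LSh}. A bound of a similar kind, for the index of the soluble radical, was proved by Babai, Goodman and Pyber \cite{BGP}.

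In Section 4 we prove an analogue of Theorem A for the $\sigma$-soluble groups studied in \cite{Sk}.

\section{Preliminary lemmas}

We write $\delta(H,G)=\log D(H,G)$ and $h(H,G)=\delta(H,G)\log\mu(H,G)$, and omit the arguments when they are $H$ and $G$. Thus $h\ge\delta$, and the upper bound in Theorem A reads $\log|H:H_{\sn G}|\le ch$.

\medskip
{\bf Lemma 2.1} (Wielandt; see Chapter 2 in \cite{Is}). {\sl The join of subnormal subgroups of $G$ is subnormal. A minimal normal subgroup of $G$ normalizes every subnormal subgroup.}

\medskip
In particular, $H_{\sn G}$ exists and is normal in $H$. If $G=HN$ for a minimal normal subgroup $N$, then $H_{\sn G}$ is normal in $G$.

\medskip
{\bf Lemma 2.2.} (1) {\sl If $K\trianglelefteq H$ and $K\le L\le G$, then $d_p(K,L)\le d_p(H,G)$.}

(2) {\sl Let $N\trianglelefteq G$, let bars denote images in $G/N$, and let $K$ be the preimage in $H$ of $\bar H_{\sn\bar G}$. Then
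$$|H:H_{\sn G}|=|\bar H:\bar H_{\sn\bar G}|\,|K:K_{\sn KN}|,\qquad \delta(H,G)\ge\delta(\bar H,\bar G)+\delta(K,KN).$$
The last inequality also holds with $h$ in place of $\delta$.}

\medskip
{\bf Proof.} (1) Each Sylow $p$-subgroup of $L$ has the form $P\cap L$ with $P\in\Syl_p(G)$, and $|H\cap P|\le|K\cap P|\,|H:K|_p$.

(2) The subgroup $KN$ is subnormal in $G$ and $H_{\sn G}\le K$. So $H_{\sn G}=K_{\sn KN}$, which gives the equality.

Choose $P\in\Syl_p(G)$ such that $\bar P$ attains $d_p(\bar H,\bar G)$. Then $P\cap KN\in\Syl_p(KN)$. Every Sylow $p$-subgroup of $KN$ is $K$-conjugate to an $N$-conjugate of this one. So, conjugating $P$ by an element of $N$, we may assume that $P\cap KN$ attains $d_p(K,KN)$. Now
$$|H:H\cap P|_p=|K:K\cap P|_p\,|H:(H\cap P)K|_p .$$
The last factor is at least $|\bar H:(\bar H\cap\bar P)\bar K|_p$. This equals $|\bar H:\bar H\cap\bar P|_p$, because $\bar P\cap\bar K\in\Syl_p(\bar K)$. This proves the inequality for $\delta$. It holds for $h$ because $\mu(\bar H,\bar G)$ and $\mu(K,KN)$ do not exceed $\mu(H,G)$. \hfill$\Box$

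\medskip
{\bf Lemma 2.3} (Zenkov \cite{Zen}). {\sl If $P\in\Syl_p(G)$, then $P\cap P^x\cap P^y=O_p(G)$ for some $x,y\in G$.}

\medskip
{\bf Lemma 2.4.} (1) {\sl $|O_p(H):O_p(H)\cap O_p(G)|\le d_p(H,G)^2$.}

(2) {\sl $|G|_p\le|O_p(G)|\,|G|_{p'}^2$.}

(3) {\sl A $p$-group $Q$ acting faithfully on a finite vector space $V$ of characteristic other than $p$ has an orbit of length at least $|Q|^{1/2}$. In particular, $|Q|\le|V|^2$.}

(4) {\sl Let $T$ be a non-abelian simple group. If $U\le T^k$ is a product of $j$ full diagonal subgroups, supported on disjoint sets of at least two coordinates, then $D(U,T^k)\ge|T|^{j/2}$.}

\medskip
{\bf Proof.} If $A\le P$ in Lemma 2.3, then
$$|A:A\cap O_p(G)|\le|A:A\cap P^x|\,|A:A\cap P^y|.$$
For (1), take $A=O_p(H)$ and use Lemma 2.2(1). For (2), take $A=P$. For (3), take $A=Q$ in the group $VQ$, where $Q\cap Q^v=C_Q(v)$.

Finally, $T$ has Sylow $p$-subgroups $P_1,P_2$ with $|P_1\cap P_2|\le|P_1|^{1/2}$. Placing them in two coordinates of each diagonal gives (4). \hfill$\Box$

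\medskip
{\bf Lemma 2.5.} (1) (See \cite{Mar} and \cite{LSa}.) {\sl A primitive group of degree $m$ not containing $A_m$ has order less than $50m^{\sqrt m}$, and each of its non-identity elements moves at least $2(\sqrt m-1)$ points.}

(2) (See \cite{Mar}.) {\sl Let $d\ge4$. A subgroup of $S_k$ with no composition factor $A_m$, $m>d$, has order at most $d!^{(k-1)/(d-1)}\le d^k$.}

(3) (See \cite{Gl}.) {\sl A subgroup of odd order in $S_k$ has a regular orbit on the subsets of $\{1,\ldots,k\}$.}

(4) {\sl A $p$-subgroup $Q$ of $S_k$ has an orbit of length at least $|Q|^{1/2}$ on the subsets of $\{1,\ldots,k\}$.}

\medskip
{\bf Proof of (4).} Let $a_i$ be the number of regular orbits of a Sylow $p$-subgroup of $S_{p^i}$ on the colourings of the points with three colours. Then $a_0=3$ and $a_{i+1}=(a_i^p-a_i)/p\ge3$. So some such colouring of $\{1,\ldots,k\}$ has trivial stabilizer in $Q$. The stabilizers of two of its colour classes intersect trivially. \hfill$\Box$

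\medskip
The \emph{fixed point ratio} of a permutation is the proportion of points which it fixes.

\medskip
{\bf Lemma 2.6.} (1) (See \cite{LSa}.) {\sl Let an almost simple group of Lie type over $\mathbb F_q$ act faithfully and transitively. If $q$ exceeds an absolute constant, then every non-identity element has fixed point ratio at most $q^{-1/3}$.}

(2) (See \cite{LSh}.) {\sl There is $\varepsilon>0$ with the following property. Let $X\le PGL(W)$ be an almost simple classical group whose natural module $W=\mathbb F_q^n$ has sufficiently large dimension. Let $M$ be an irreducible core-free maximal subgroup of $X$, other than an orthogonal subgroup of a symplectic group in characteristic $2$. Suppose that $y\in GL(W)$ maps to an element of prime order in $X$ and that $\rk(y-\lambda)\ge t$ for all $\lambda\in\mathbb F_q$, where $t\le n/2$. Then $y$ has fixed point ratio at most $q^{-\varepsilon nt}$ on the cosets of $M$.}

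\medskip
In (1), the bound in \cite{LSa} is $4/(3q)$, apart from finitely many groups and from $PSL_2(q)$, where it is $O(q^{-1/2})$. Part (2) combines two estimates from \cite{LSh}. The first is $|y^X\cap M|<|y^X|^{1-\varepsilon_0}$ for non-subspace subgroups $M$. The second is $|y^X|\ge q^{cn\nu}$, where $\nu$ is the codimension of a largest eigenspace of $y$ over $\bar{\mathbb F}_q$. Here $\nu\ge t$, since an eigenvalue outside $\mathbb F_q$ has multiplicity at most $n/2$.

Let $r$ be a prime and $P\in\Syl_r(S_n)$. Then $P$ is a direct product of iterated wreath products. So each non-trivial orbit of $P$ splits into $r$ equal parts, each part splits in the same way, and so on down to single points. We call the sets of size at least $r$ arising in this way \emph{nodes}, and the $r$ parts of a node its \emph{children}. An element of $P$ which stabilizes a node either stabilizes all its children or permutes them in an $r$-cycle. Consequently:

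\begin{itemize}
\item[$(*)$] If $R$ is a non-trivial cycle of $x\in P$ and $v$ is the smallest node containing $R$, then $x$ permutes the children of $v$ in an $r$-cycle. In particular, $R$ meets all of them.
\end{itemize}

{\bf Lemma 2.7.} {\sl Let $Y$ be a random $r$-subgroup of $S_m$ whose distribution is invariant under conjugation. If $x\in S_m$ has order $r$ and moves $s$ points, then $\Pr(x\in Y)\le(2e\,m^{1/r-1})^s$.}

\medskip
{\bf Proof.} It suffices to bound $|x^{S_m}\cap P|/|x^{S_m}|$ for $P\in\Syl_r(S_m)$. Put $j=s/r$. The support of a conjugate of $x$ in $P$ is a union of $j$ nodes of size $r$, and there are at most $(m/r)^j/j!$ such unions. At most $|S_s|_r\le2^s$ elements of $P$ have a given support of size $s$. Finally,
$$|x^{S_m}|=\frac{m!}{(m-s)!\,r^jj!}\ge\frac{(m/e)^s}{r^jj!}.$$
Dividing gives the result. \hfill$\Box$

\medskip
{\bf Lemma 2.8.} {\sl Let $V=\mathbb F_q^n$, and let $I$ be $GL(V)$ or the isometry group of a non-degenerate symplectic, hermitian or quadratic form on $V$ (with $n$ even in the last case if $q$ is even). Let $U$ be a subspace of codimension $k$, let $v_1,\ldots,v_t$ be independent vectors, and let $g\in I$ be uniformly random. If $n$ is large in terms of $t$, then
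$$\Pr(v_1g,\ldots,v_tg\in U)\le q^{-tk+3t^2}.$$
The same holds in the dual module $V^*$.}

\medskip
{\bf Proof.} By Witt's lemma, the orbit of $(v_1,\ldots,v_t)$ consists of all independent tuples on which the form takes the same values. Build such a tuple one vector at a time. The $j$-th vector must satisfy at most $j-1$ independent linear equations and at most one equation for its norm, and must avoid the span of its predecessors. The form has rank at least $n-2t$ on the subspace defined by the linear equations, so there are at least $q^{n-j}/4$ choices.

Hence the orbit has at least $q^{nt-3t^2}$ elements, and at most $q^{(n-k)t}$ of them lie in $U^t$. On $V^*$ the group $I$ acts as a group of the same type. \hfill$\Box$

\section{Proofs of Theorems A and B}

{\bf Proof of Theorem B.} We may assume that $H\ne1$. Then $H$ is not subnormal in $HT$, so $D\ge2$ by \cite{Kl}. We may therefore ignore finitely many groups $T$, and any bounded factor in an estimate for $|H|$.

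\medskip
(1) {\sl It suffices to treat the case $H<T$.}

Put $E=(H\cap T)F(H)$ and $C=C_H(E)$. By Lemma 2.4(1), $|F(H)|\le D^2$. The group $C$ is soluble, since $C\cap T$ is abelian and $\mathrm{Out}(T)$ is soluble. Moreover, $C$ centralizes $F(C)\le F(H)$, so $C=F(C)\le E$. Thus $H/E$ embeds in $\mathrm{Out}(E)$.

By Horo\v sevski\u\i's theorem \cite{Hor}, every automorphism of $E$ has order at most $|E|$. Also $H/E$ is a section of $\mathrm{Out}(T)$. The latter group has a subnormal series in which, apart from at most two cyclic factors, the orders of the factors have product at most $24$. Hence
$$|H|\le24|E|^3\le24|H\cap T|^3D^6.$$
Since $D(H\cap T,T)\le D$ and $a(H\cap T)\le a(H)$, the claim follows.

From now on $H<T$. By Lemma 2.4(1),(2),
\begin{equation}\label{one}
|H|\le D^2|H|_{p'}^3\quad\text{for every prime }p.
\end{equation}

(2) {\sl If $T=A_n$ with $n$ large, then $\log|H|\le ch$.}

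Construct a subnormal series $H=K_0>K_1>\cdots>K_l=1$ as follows. Choose a non-trivial orbit of $K_{i-1}$ and a partition of it into at least two blocks on which $K_{i-1}$ acts primitively. Let $K_i$ be the kernel of this action, and put $M_i=K_{i-1}/K_i$.

For an odd prime $r$, let $P$ be a uniformly random Sylow $r$-subgroup of $S_n$. Let $Y_i$ be the group induced on the $i$-th set of blocks by its stabilizer in $P$. The image of $K_{i-1}\cap P$ in $M_i$ lies in $M_i\cap Y_i$, and $|H\cap P|$ is the product of the orders of these images. Taking the expectation of $\log|H:H\cap P|_r$, we get
\begin{equation}\label{two}
\log d_r\ge\sum_i\Pr(M_i\cap Y_i=1)\log|M_i|_r .
\end{equation}

Fix $i$ and omit it from the notation. Suppose that there are $m$ blocks of size $b$, with union $\Delta$ of size $w=mb$. Let $Z$ be the group induced on $\Delta$ by its stabilizer in $P$. The distributions of $Y$ and $Z$ are invariant under conjugation in $S_m$ and $\mathrm{Sym}(\Delta)$ respectively. So, to estimate $\Pr(Y\ne1)$, we may fix $Z$ and choose the partition of $\Delta$ at random. Alternatively, we may fix $P$ and choose $\Delta$ at random as well. Let $m_0$ be a sufficiently large constant.

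\medskip
(a) {\sl If $m\ge m_0$ and $A_m\nleq M$, then $\Pr(M\cap Y=1)\ge1/2$ for every odd prime $r$.}

By Lemmas 2.5(1) and 2.7,
$$\Pr(M\cap Y\ne1)\le50m^{\sqrt m}(2e\,m^{-2/3})^{2(\sqrt m-1)},$$
which tends to $0$ as $m\to\infty$.

\medskip
(b) {\sl If $m\ge m_0$, $A_m\le M$ and $2m/3<r\le m$, then $\Pr(Y=1)\ge1/2$.}

Here every non-identity element of $Y$ is an $r$-cycle.

First let $b\ge2$. Fix $Z$, which has order at most $2^w$. Regard the partition as a random map $f:\Delta\to\{1,\ldots,m\}$ with fibres of size $b$. There are $w!/b!^m\ge(m/e)^w$ such maps. If $Y\ne1$, then $f\circ z=\tau\circ f$ for some $z\in Z$ and some $r$-cycle $\tau$.

For such a pair $(z,\tau)$, at least $rb$ points lie in cycles of $z$ of length at least $r$. So $z$ has at most $w-(r-1)b$ cycles, and $f$ is determined by one value on each of them. There are at most $m^r$ choices for $\tau$, and $(r-1)b-r\ge b(r/2-1)\ge w/4$. Hence
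$$\Pr(Y\ne1)\le(2e)^wm^{r-(r-1)b}\le(2e\,m^{-1/4})^w<1/2.$$

Now let $b=1$. Then $m<n$, because $H\ne A_n$. Fix $P$ and choose $\Delta$ at random. If $Y\ne1$, then by $(*)$ there is a node $v$ such that $\Delta$ meets each child of $v$ in exactly one point. Call such a node \emph{bad}.

If $n<2r$, there is only one node. It has size $r$, and it lies in $\Delta$ with probability at most $1-r/n<1/2$.

Let $n\ge2r$, so that $m/n<3/4$. The expected number of bad nodes of size $r$ is at most $(n/r)(m/n)^r\le\frac32(3/4)^{r-1}$. For a node $v$ of size $rt$ with $t>1$, the probability that $v$ is bad, given that $|\Delta\cap v|=r$, is
$$t^r\Big/\binom{rt}{r}\le\frac{t}{rt-r+1}\le\frac2r .$$
It remains to bound the expected number of nodes with $|\Delta\cap v|=r$. Since $r>8$, the nodes of size greater than $n/8$ are disjoint, so there are at most seven of them. For a given $\rho\le1/8$ there are at most $1/\rho$ nodes of size $\rho n$. Each of them contains $r$ points of $\Delta$ with probability at most $2^m\rho^r$. Summing over the sizes gives at most $2^{m+1}8^{1-r}<1$. Therefore
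$$\Pr(Y\ne1)\le\tfrac32(3/4)^{r-1}+16/r<1/2.$$

(c) {\sl There is a constant $\beta>0$ such that, for large $n$, we have $\Pr(Y=1)\ge\beta$ whenever $3\le r\le m<m_0$.}

First suppose that $w$ is large. Fix $Z$ and a Sylow $r$-subgroup of $\mathrm{Sym}(\Delta)$ containing it. Let $u_1,\ldots,u_r$ be the children of a largest orbit of this Sylow subgroup. They are permuted by $Z$, and $w/r^2<|u_1|\le w/3$.

If an element of $Z$ maps a block $B$ to another block $B'$, then $|B'\cap u_1|$ is one of the $r$ numbers $|B\cap u_j|$. With probability tending to $1$ as $w\to\infty$, we have $|u_1\setminus B|\ge|u_1|/2$. Given such a block $B$, the variable $|B'\cap u_1|$ is hypergeometric, and its variance tends to infinity because $3\le m<m_0$. So it takes any given value with probability tending to $0$. There are fewer than $m_0^2$ pairs of blocks. Hence there is a constant $w_0$ such that $\Pr(Y=1)\ge1/2$ for $w\ge w_0$.

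Now let $w<w_0$, and fix $P$. Let $v_0$ be a largest orbit of $P$. For $1\le j\le w$, let $v_j$ and $u_j$ be distinct children of $v_{j-1}$. These exist since $n$ is large, and $|u_j|\ge n/r^{w+1}$. With probability at least $r^{-w(w+1)}$, the random set $\Delta$ has one point in each $u_j$. Then $\Delta$ meets at most two children of any node. Since $r\ge3$, it follows from $(*)$ that $Z=1$. This proves (c).

\medskip
Sum \eqref{two} over the odd primes. The sections with $m=2$ have order $2$. By (a) and (c), every section which is not as in (b) contributes at least $c\log|M|_{2'}$ to $\delta$. By the prime number theorem, a section as in (b) contributes at least $cm$. For such a section $m\le\delta/c$ and $m\le a(H)$, so
$$\log|M|\le m\log m\le c'm\log\mu.$$
Hence $\log|H|_{2'}\le c''h$. Claim (2) now follows from \eqref{one} with $p=2$.

\medskip
(3) {\sl If $T$ is a classical group of sufficiently large dimension $n$, then $|H|\le D^c$.}

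Let $V=\mathbb F_q^n$ be the natural module, of characteristic $p$, and let $I$ be as in Lemma 2.8. Write $T=\Omega/Z(\Omega)$ with $\Omega=I'$, and let $\hat H$ be the preimage of $H$ in $\Omega$. One of the following two cases occurs.

\smallskip
{\it Case I:} $\hat H$ stabilizes a subspace $U$ with $n/8\le\dim U\le7n/8$.

{\it Case II:} every $\hat H$-submodule is \emph{small} (of dimension less than $n/8$) or \emph{large} (of dimension greater than $7n/8$).
\smallskip

In Case II there are submodules $U_1<U_2$, with $U_1$ small and $U_2$ large, such that $W=U_2/U_1$ is irreducible. If $V$ carries a form, we choose them as follows. The sum $U$ of all small submodules is small. Put $U_2=U^\perp$ and $U_1=U\cap U^\perp$. Taking perpendicular spaces shows that every large submodule contains $U_2$. So $W$ is irreducible.

The space $W$ inherits a non-degenerate form. If $p=2$ and a quadratic form on $V$ does not vanish on $U_1$, we take this to be the induced symplectic form. In all cases the isometries of $W$ lift to $U_2$, and they extend to $V$ by Witt's lemma.

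Let $J$ be the isometry group of $W$, or $GL(W)$ in the linear case. If $p=2$, the form is symplectic and $\hat H$ preserves a quadratic form polarizing to it, we replace $J$ by the corresponding orthogonal group. Let $S$ be the simple classical group associated with $J$, and let $H^*$ be the image of $\hat H$ in $PGL(W)$.

\medskip
(a) {\sl The claim holds in Case II if $S\le H^*$.}

Write $q=q_0^u$, where $u=2$ in the unitary case and $u=1$ otherwise. Consider the integers $f\equiv2\pmod4$ with $n/2<f/u\le\dim W-2$. Let $r$ be a primitive prime divisor of $q_0^f-1$. Then $(q_0^f-1)_r$ divides $|S|$, and hence $|H|$.

Since $q$ has order $f/u>n/2$ modulo $r$, the Sylow $r$-subgroups of $T$ are cyclic. The subgroup of order $r$ of one of them is not contained in $H$, because $T$ is simple. So $d_r=|H|_r$.

The primitive part of $q_0^f-1$ is at least $\Phi_f(q_0)/f\ge q_0^{\varphi(f)}/(4f)$. As $\dim W>3n/4$, the sum of $\varphi(f)$ over our values of $f$ is at least $cn^2$. Hence $\delta\ge c'n^2\log q\ge c'\log|T|$.

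We exclude this situation from now on. For $x\in GL(V)$, put
$$s(x)=\min_{\lambda\in\mathbb F_q}\rk(x-\lambda).$$
Let $r\ne p$ be a prime and let $g\in I$ be uniformly random.

\medskip
(b) {\sl There is an absolute constant $\gamma>0$ with the following property. Let $t\ge1$, and let $n$ be large in terms of $t$. If an $r$-element $x\in\Omega$ has image of order $r$ in $T$ and $s(x)\ge5t-4$, then $\Pr(x^g\in\hat H)\le q^{-\gamma tn}$.}

Suppose first that Case I holds. Put $k=\dim U$ and $U'=Ug^{-1}$. If $x^g\in\hat H$, then $U'$ is $x$-invariant. Call $(v_1,\ldots,v_j)$ \emph{good} if the $2j$ vectors $v_i,v_ix$ are independent.

Assume that $U'$ is invariant and contains a good $t$-tuple. Then some minor is a non-zero polynomial function of degree at most $2t$ on $(U')^t$. Such a function is non-zero on at least a proportion $2^{-2t}$ of the points. So $U'$ contains at least $4^{-t}q^{kt}$ good $t$-tuples. By Lemma 2.8, the expected number of good $t$-tuples with all $v_i,v_ix\in U'$ is at most $q^{nt-2t(n-k)+12t^2}$. This event therefore has probability at most $q^{-t(n-k)+14t^2}$.

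Assume next that $U'$ is invariant and contains no good $t$-tuple. Take a good tuple in $U'$ of maximal length $j<t$. Let $X$ be the span of its vectors and their images under $x$, and write $U'=X\oplus C$. By maximality, $vx\in X+\langle v\rangle$ for all $v\in C$. So $C(x-\lambda)\le X$ for some $\lambda\in\mathbb F_q$, and $x-\lambda$ has rank at most $4j\le4t-4$ on $U'$.

For each $\lambda$, fix a subspace $X_\lambda$ of dimension $5t-4$ in the annihilator of $\ker(x-\lambda)$ in $V^*$. For the value of $\lambda$ just found, the annihilator of $U'$ contains $t$ independent vectors of $X_\lambda$. This annihilator has codimension $k$. So by Lemma 2.8 this event has probability at most $q^{1+5t^2}q^{-tk+3t^2}$. Since $k$ and $n-k$ are at least $n/8$, (b) holds in Case I.

Now suppose that Case II holds. Let $L$ consist of the elements of $I$ which stabilize $U_1$ and $U_2$ and induce an element of $J$ on $W$. Then $\hat H\le L$, and $L$ induces all of $J$. Put $y=x^g$.

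Consider the event that $y\in L$ and $y-\lambda$ has rank less than $t$ on $W$ for some $\lambda\in\mathbb F_q$. Since $y$ is semisimple, the rank of $y-\lambda$ on $V$ is the sum of its ranks on $U_1$, $W$ and $V/U_2$. So it is less than $n/4+t\le3n/8$, and $\lambda$ is determined by $x$. As $s(x)\ge3t-2$, the rank on $U_1$ or on $V/U_2$ is at least $t$.

In the first case $g$ maps $t$ independent vectors of $V(x-\lambda)$ into $U_1$. By Lemma 2.8, this has probability at most $q^{3nt/8}q^{-7nt/8+3t^2}$. The second case is dual. So our event has probability at most $2q^{-nt/2+3t^2}$.

It remains to consider the event that $y\in L$ and every $y-\lambda$ has rank at least $t$ on $W$. Conditioned on this event, the distribution of $y$ on $W$ is invariant under conjugation by $J$, and the image of $y$ in $PGL(W)$ has order $r$. A maximal subgroup of $SH^*$ containing $H^*$ is core-free and irreducible. By the choice of $J$, Lemma 2.6(2) applies to it. So the conditional probability that $y\in\hat H$ is at most $q^{-3\varepsilon nt/4}$. This proves (b).

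\medskip
(c) {\sl $d_r=|H|_r$ for every prime $r\ne p$.}

Put $t=\lceil3/\gamma\rceil$ and $s_0=5t$, and let $P\in\Syl_r(\Omega)$. By Lemma 2.4(3), $|P|\le q^{2n}$.

We count the elements $x\in P$ with $s(x)<s_0$. The group $P$ is monomial in some basis over $\bar{\mathbb F}_q$. If $\rk(x-\lambda)<s_0$, then $\lambda$ has $r$-power order and $\lambda^{-1}x$ moves at most $2s_0$ basis vectors. Let $P^+$ be generated by $P$ and the scalars of $r$-power order in $GL(V)$. The subgroup of $P^+$ fixing all basis vectors outside a given set of size $2s_0$ has fixed space of codimension at most $2s_0$ in $V$. So it has order at most $q^{4s_0}$ by Lemma 2.4(3). Hence there are at most $n^{2s_0}q^{4s_0+1}$ such elements $x$.

Apply (b) with $1$ in place of $t$ to these elements, and with $t$ to the others. The expected number of elements of order $r$ in the intersection of $H$ with the image of $P^g$ in $T$ is at most
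$$n^{2s_0}q^{4s_0+1}q^{-\gamma n}+q^{2n}q^{-3n}.$$
For large $n$ this is less than $1$, uniformly in $q$ and $r$. So some Sylow $r$-subgroup of $T$ meets $H$ trivially.

By (c) and \eqref{one}, $|H|\le D^5$. This proves Claim (3).

\medskip
(4) {\sl If $T$ is any other group of Lie type, then $|H|\le D^c$.}

Let $T$ be defined over $\mathbb F_q$, of characteristic $p$. Its rank is bounded. So $|T|\le q^{c'}$, and $T$ embeds in $GL_l(\bar{\mathbb F}_q)$ for a constant $l$. We may assume that $q$ is large. Let $r\ne p$ be a prime dividing $|H|$, and let $P\in\Syl_r(T)$. The group $P$ is monomial in a suitable basis. So it has a diagonal subgroup $A$ whose index divides $l!$.

Suppose that $r\ge q^{1/(4l)}$. Then $r>l$, so $P=A$. Let $x\in H$ have order $r$. Conjugate diagonal matrices differ by a permutation of their entries, so $|x^T\cap P|\le l!$. If $d_r=1$, then every conjugate of $H$ contains an element of $x^T\cap P$. Hence $x$ has fixed point ratio at least $1/l!$ on the cosets of $H$, contrary to Lemma 2.6(1). Thus $D\ge r\ge q^{1/(4l)}$, and the claim holds.

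We may therefore assume that $r^l<q^{1/4}$ for every such $r$. The group $A$ has fewer than $r^l$ elements of order $r$. By Lemma 2.6(1), some conjugate of $A$ meets $H$ trivially. So $d_r\ge|H|_r/(l!)_r$. Hence $|H|_{p'}\le l!\,D$, and \eqref{one} proves the claim.

Claims (2)--(4) cover all but finitely many simple groups. \hfill$\Box$

\medskip
{\bf Lemma 3.1.} {\sl There is an absolute constant $c_1$ with the following property. If $G=HN$, where $N$ is a product of non-abelian simple normal subgroups of $G$, then $\log|H:H_{\sn G}|\le c_1h(H,G)$.}

\medskip
{\bf Proof.} By Lemma 2.2(2) and induction on the number of factors, we may assume that $N=T$ is simple and $T\nleq H$. The subgroup $C_H(T)$ is normal in $G$. Factoring it out, we may assume that $H$ embeds in $\mathrm{Aut}(T)$.

If the image of $H$ does not contain $\mathrm{Inn}(T)$, apply Theorem B in $G/C_G(T)$ and use Lemma 2.2(2).

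Otherwise $H\cap T=1$, and the preimage $H_0$ of $\mathrm{Inn}(T)$ in $H$ is a diagonal subgroup of $H_0T\simeq T\times T$. By Lemmas 2.2(1) and 2.4(4), $|H|\le|\mathrm{Aut}(T)|\le|T|^2\le D^4$. \hfill$\Box$

\medskip
{\bf Proof of Theorem A.} The lower bound is Remark 1.2(i). Put $c=3c_1+6$. Suppose that $\log|H:H_{\sn G}|>ch$, and choose such a pair with $|G|$ minimal. Let $N$ be a minimal normal subgroup of $G$.

\medskip
(1) {\sl $G=HN$ and $C_H(N)=H_{\sn G}=1$.}

Let $K$ be as in Lemma 2.2(2). If $KN<G$, then the bound holds for $(\bar H,\bar G)$ and for $(K,KN)$, and hence for $(H,G)$. So $G=HN$. This holds for every minimal normal subgroup, and $H\ne G$. Therefore $H$ contains no non-trivial normal subgroup of $G$. Both $C_H(N)$ and $H_{\sn G}$ are normal in $G$, the second by Lemma 2.1.

\medskip
(2) {\sl $N$ is non-abelian.}

Suppose that $N$ is a $p$-group. Then $H\cap N=1$ and $H$ acts faithfully and irreducibly on $N$, so $O_p(H)=1$. Let $r\ne p$ and $Q\in\Syl_r(H)$. Then $Q\in\Syl_r(G)$, and $H\cap Q^v=C_Q(v)$ for $v\in N$. So $|Q|\le d_r^2$ by Lemma 2.4(3). By Lemma 2.4(2), $|H|\le|H|_{p'}^3\le D^6$, a contradiction.

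For soluble $G$, the same two steps prove the bound $|H:H_{\sn G}|\le D^6$.

\medskip
Write $N=T_1\times\cdots\times T_k$ with $T_i$ simple. The group $H$ permutes the factors transitively. Let $B$ be the kernel of this action, and let bars now denote images in $H/B\le S_k$. Put $U=H\cap N$, and let $U_i$ be the projection of $U$ to $T_i$.

\medskip
(3) {\sl $\log|B|\le c_1h$.}

Since $BN$ is normal in $G$, we have $B_{\sn BN}\le H_{\sn G}=1$. Now use Lemmas 3.1 and 2.2(1).

\medskip
(4) {\sl Let $B\le H_0\trianglelefteq H$, let $Q\in\Syl_r(H_0)$, and let $Q\le P\in\Syl_r(H_0N)$. For $v\in N$, let $Q_v$ be the stabilizer of the double coset $Uv(P\cap N)$ under conjugation by $Q$. Then $d_r\ge|\bar Q:\overline{Q_v}|$.}

We have $P=Q(P\cap N)$. Let $y\in H_0\cap vPv^{-1}$, and write $y=vxzv^{-1}$ with $x\in Q$ and $z\in P\cap N$. Then $u=yx^{-1}\in U$ and $u(xvx^{-1})=v(xzx^{-1})$. So $x\in Q_v$, and $\bar y=\bar x$. Hence
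$$|H_0\cap vPv^{-1}|\le|B|_r\,|\overline{Q_v}|,$$
and the claim follows from Lemma 2.2(1).

When applying (4), we write $P_i=P\cap T_i$. By Lemma 2.5(4) we can choose a set $\Gamma\subseteq\{1,\ldots,k\}$ whose $\bar Q$-orbit has length at least $|\bar Q|^{1/2}$.

\medskip
(5) {\sl $U_i\ne T_i$ for all $i$.}

Otherwise $U$ is a subdirect product of the $T_i$. So it is a product of $j$ full diagonal subgroups, whose supports partition $\{1,\ldots,k\}$. We call these supports \emph{strips}. They are permuted transitively by $H$, and each has at least two elements because $U\ne N$. Lemmas 2.2(1) and 2.4(4) give $j\le\delta$.

Let $H_0$ be the kernel of $H$ on the set of strips. The alternating composition factors of $H/H_0$ have degree at most $\min\{a(H),j\}\le\mu$. So $\log|H:H_0|\le j\log\max\{4,\mu\}\le2h$ by Lemma 2.5(2).

Apply (4) to $H_0$. Identify the factors in each strip by means of its diagonal subgroup. Since $P$ contains a Sylow $r$-subgroup of $U$, this identifies the corresponding groups $P_i$. Choose $v=(v_1,\ldots,v_k)$ as follows. Put $v_i=1$ for $i\notin\Gamma$. In each strip, let all $v_i$ with $i\in\Gamma$ be equal to one element outside $P_i$.

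The partition of a strip according to the value of the coset $v_iP_i$ depends only on $Uv(P\cap N)$. An element of $Q$ normalizes each diagonal subgroup. So it acts on a strip by permuting the coordinates and applying to all of them one automorphism, which normalizes $P_i$. Hence $\overline{Q_v}$ preserves the partition of each strip into its points inside and outside $\Gamma$.

The stabilizer of $\Gamma$ in $\overline{Q_v}$ therefore has index dividing $2^j$. By (4), $d_r\ge|\bar Q|^{1/2}/(2^j)_r$. Multiplying over $r$ gives $|H_0:B|\le4^jD^2\le D^4$. Together with (3), this yields $\log|H|\le(c_1+6)h$, a contradiction.

\medskip
{\sl Conclusion.} Let $r$ be a prime such that $|T_1:U_1|$ is not a power of $r$, and apply (4) with $H_0=H$. Then $U_iP_i\ne T_i$ for all $i$. So we can choose $v$ with
$$\{i: v_i\notin U_iP_i\}=\Gamma .$$
This set depends only on $Uv(P\cap N)$, and $Q$ permutes the sets $U_iP_i$. Thus $\overline{Q_v}$ stabilizes $\Gamma$, and $|H:B|_r\le d_r^2$.

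By (5), at most one prime $p$ is left. Let $Q\in\Syl_p(H)$ and $L=BQ$. The Sylow $p$-subgroups of $LN$ are Sylow subgroups of $G$, and $H\cap LN=L$. So $d_p(L,LN)\le d_p(H,G)$. Moreover, $O_p(LN)$ centralizes $N$, so it meets $L$ trivially by (1). Lemma 2.4(1),(2) now gives
$$|Q|\le|O_p(L)|\,|L|_{p'}^2\le D^2|B|^2 .$$
In any case, then, $|H|\le D^4|B|^3$. By (3), $\log|H|\le(3c_1+4)h$, contrary to the choice of $H$ and $G$. \hfill$\Box$

\section{A bound for $\sigma$-subnormality in $\sigma$-soluble groups}

Let $\sigma=\{\sigma_i\}$ be a partition of the set of primes. We use the terminology of \cite{Sk1,Sk}. A group is \emph{$\sigma$-primary} when all primes dividing its order lie in one $\sigma_i$, and \emph{$\sigma$-soluble} when its chief factors are $\sigma$-primary. A subgroup is \emph{$\sigma$-subnormal} in $G$ when it is joined to $G$ by a chain in which each step $X\le Y$ has $X\trianglelefteq Y$ or $Y/X_Y$ $\sigma$-primary.

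Let $G$ be $\sigma$-soluble. We need the following facts (see \cite{Sk1}, and Lemmas 2.1 and 2.5 in \cite{Sk}).
\begin{itemize}
\item Every subgroup of $G$ has Hall $\sigma_i$-subgroups, and they are conjugate.
\item $\sigma$-Subnormality is transitive. It is preserved by joins, by homomorphic images and preimages, and by passing to intermediate subgroups.
\item A Hall $\sigma_i$-subgroup of $G$ meets a $\sigma$-subnormal subgroup $A$ in a Hall $\sigma_i$-subgroup of $A$.
\end{itemize}

Let $H_{\sigma\text{-}\sn}$ be the largest subgroup of $H$ which is $\sigma$-subnormal in $G$. Put
$$D_\sigma(H,G)=\prod_i\max_E|H:H\cap E|_{\sigma_i},$$
where $E$ runs over the Hall $\sigma_i$-subgroups of $G$.

\medskip
{\bf Theorem 4.1.} {\sl There is an absolute constant $c$ such that, for every partition $\sigma$ and every subgroup $H$ of a $\sigma$-soluble group $G$,}
$$D_\sigma(H,G)\le|H:H_{\sigma\text{-}\sn}|\le D_\sigma(H,G)^c .$$

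{\bf Lemma 4.2.} {\sl There is a constant $0<\alpha\le1$ with the following property. Let $T$ be a non-abelian simple group, let $Y<T$, and let $C\le\mathrm{Aut}(T)$ normalize $Y$ and have order coprime to $|T|$. Then $C$ has an orbit of length at least $|C|^\alpha$ on the cosets of $Y$ in $T$.}

\medskip
{\bf Proof.} If $C\ne1$, then $T$ is of Lie type over some $\mathbb F_q$, and $C$ is a cyclic group of field automorphisms of order at most $\log q$. The action in question is the restriction of the faithful action of $TC$ on the cosets of $YC$. For large $q$, Lemma 2.6(1) shows that $C$ has a regular orbit. For the remaining $q$, the order of $C$ is bounded and $C$ has a non-trivial orbit. \hfill$\Box$

\medskip
{\bf Proof of Theorem 4.1.} By the facts listed above, Remark 1.2(i) holds for Hall $\sigma_i$-subgroups and $\sigma$-subnormality. So do the equality and the inequality for $\delta$ in Lemma 2.2(2), with the same proofs. In particular, the lower bound holds.

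Put $c=3(2+1/\alpha)$, and take a counterexample to the upper bound with $|G|$ minimal. As in Claim (1) of the proof of Theorem A, there is a minimal normal subgroup $N$ with $G=HN$ and $C_H(N)=1$. We may assume that $N$ is a $\sigma_1$-group. Put $U=H\cap N$.

\medskip
(1) {\sl $|H:H_{\sigma\text{-}\sn}|\le|H|_{\sigma_1'}^3$.}

Let $O=O_{\sigma_1}(H)$. Then $ON$ is a normal $\sigma_1$-subgroup of $G$, so $O$ is $\sigma$-subnormal in $G$. The group $H/O$ is $\sigma_1$-separable, so $X=O_{\sigma_1'}(H/O)$ contains its centralizer. Hence a Hall $\sigma_1$-subgroup of $H/O$ acts faithfully on $X$. A coprime automorphism group of $X$ has order at most $|X|^2$ by \cite{PP}, and the claim follows.

\medskip
Let $E$ be a Hall $\sigma_i$-subgroup of $H$, where $i\ne1$. It is a Hall $\sigma_i$-subgroup of $G$, and it acts by conjugation on the cosets $Uv$, $v\in N$. The stabilizer of $Uv$ has the same order as $H\cap vEv^{-1}$. So the length $\ell$ of a longest orbit is at most the $i$-th factor of $D_\sigma(H,G)$.

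\medskip
(2) {\sl $|E|\le\ell^{\,2+1/\alpha}$.}

If $N$ is abelian, then $U=1$. By \cite{HP}, a coprime linear group has two vectors whose stabilizers intersect trivially. So $|E|\le\ell^2$.

Let $N=T_1\times\cdots\times T_k$ be non-abelian. Then $|E|$ is odd. Let $A$ be the kernel of $E$ on the set of factors. We use the projections $U_j$ and the strips from the proof of Theorem A.

If the $U_j$ are proper, the set $\{j:v_j\notin U_j\}$ depends only on $Uv$ and can be prescribed arbitrarily. So $|E:A|\le\ell$ by Lemma 2.5(3).

If $U$ is a product of diagonal subgroups, let $E_0$ be the kernel of $E$ on the strips. The set of strips on which $v$ is not constant depends only on $Uv$, so $|E:E_0|\le\ell$ in the same way. Next let $v$ take two values, one on a set $\Gamma$ with trivial stabilizer in $E_0/A$ and the other off $\Gamma$. An element of $E_0$ fixing $Uv$ preserves the resulting partition of each strip. Since it has odd order, it fixes $\Gamma$. So $|E_0:A|\le\ell$. In both cases $|E:A|\le\ell^2$.

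It remains to bound $|A|$. If the $U_j$ are proper, map $Uv$ to $(U_1v_1,\ldots,U_kv_k)$. In the diagonal case, choose two coordinates $j,j'$ in each strip, and map $Uv$ to the tuple of the elements $v_j^{-1}v_{j'}$. In both cases we obtain an $A$-equivariant map onto a product of coset spaces as in Lemma 4.2, with $Y=1$ in the second case. The group $A$ acts faithfully on this product.

Let $A_j$ be the kernel of $A$ on the first $j$ of these spaces. In the $j$-th space, choose a point whose $A_{j-1}$-orbit has length at least $|A_{j-1}:A_j|^\alpha$. The stabilizer in $A$ of the resulting tuple has order at most $\prod_j|A_{j-1}:A_j|^{1-\alpha}=|A|^{1-\alpha}$. So $|A|\le\ell^{1/\alpha}$, which proves (2).

\medskip
Multiplying (2) over all $i\ne1$ and using (1), we get $|H:H_{\sigma\text{-}\sn}|\le D_\sigma(H,G)^c$, a contradiction. \hfill$\Box$

\end{document}
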